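\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Adaptive regression by deep gated neural networks learned by noisy gradient descent in polynomial time}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
A deep network of $n$ gated layers of fixed size is fitted to a regression sample of size $n$. All weights are initialized uniformly at random and trained by polynomially many steps of stochastic gradient descent with Gaussian noise. There is no penalty and no splitting of the sample. It is shown that the last iterate is, up to a logarithmic factor, as good as the best estimate which partitions the input space by small networks and uses a small network on each cell. Consequently one and the same estimate is nearly minimax optimal for smooth functions on neighborhoods of manifolds, for multi-index models with linear or polynomial features, and for Sobolev classes on which all linear estimates are suboptimal. In hierarchical composition models its rate depends on the components of the model and not on the input dimension. The proof does not show that a global minimum is found. It shows that the depth of the network allows gradient descent to correct the fit on any single cell, and that this is enough.

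\section{Introduction}

\subsection{Scope of this paper}
The main statistical argument for deep learning is adaptation. Least squares estimates based on deep networks exploit low dimensional structure in the regression function (cf., Bauer and Kohler (2019), Schmidt-Hieber (2020), Kohler and Langer (2021)) and spatially varying smoothness (cf., Suzuki (2019)). However, no efficient way to compute these estimates is known.

Results for networks trained by gradient descent in polynomial time are mostly of a different kind. Kohler, Krzy\.zak and Molinero R\"omer (2026) obtain the rate $n^{-2p/(2p+d)}$, up to a logarithmic factor, for $p$ times differentiable regression functions, and replace $d$ by $d^*$ if the predictor is close to a $d^*$-dimensional manifold. Their initialization depends on $p$ and $d^*$, and their network is so wide that suitable inner weights are present before training starts. Apart from smoothness, no structure of the regression function is used.

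In this article we show that gradient descent can itself discover such structure, in polynomial time, for an arbitrary design distribution, and with a number of weights proportional to the sample size.

\subsection{Neural networks}
Let $\sigma(x)=1/(1+e^{-x})$. Fix $L,r\in\N$, and let $N_v:\R^d\to\R$ be the fully connected network with activation function $\sigma$, $L$ hidden layers of $r$ neurons, an affine output, and weight vector $v\in\R^D$. The number $D$ depends only on $d,L,r$. Fix a function $\psi:\R\to[-2,2]$ with two bounded continuous derivatives and with $\psi(z)=z$ for $|z|\le1$. We call
\[
G_u(x)=\sigma(N_u(x))\quad\mbox{a \emph{gate}}\qquad\mbox{and}\qquad H_v(x)=\psi(N_v(x))\quad\mbox{an \emph{expert}.}
\]
A \emph{layer} consists of an amplitude $a\in[0,1]$ and inner weights $(u,v)$. The deep gated network with weight vector $\bw=(a_l,u_l,v_l)_{l=1,\dots,n}$ is $f_\bw=f^{(n)}$, where $f^{(0)}=0$ and
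\begin{equation}\label{net}
f^{(l)}(x)=e^{-a_lG_{u_l}(x)}\cdot f^{(l-1)}(x)+\big(1-e^{-a_lG_{u_l}(x)}\big)\cdot H_{v_l}(x).
\end{equation}
This is a highway network (cf., Srivastava, Greff and Schmidhuber (2015)) with a scalar state, in which every layer reads the input. The exponential form of the gate is the one used in selective state space models (cf., Gu and Dao (2023)). It has two consequences which we will need:
\begin{equation}\label{split}
\begin{minipage}{0.85\textwidth}
A layer with amplitude $0$ does nothing. Two consecutive layers with the same inner weights act like one such layer with the sum of the amplitudes.
\end{minipage}
\end{equation}

\subsection{Nonparametric regression}
We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a random vector $(X,Y)$ with values in $\R^d\times\R$ and want to recover $m(x)=\EXP\{Y|X=x\}$. The quality of an estimate $m_n$ is measured by
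\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx),
\]
where the expectation also covers the randomness used in training.

\subsection{Neural network regression estimates}
We apply stochastic gradient descent to the empirical $L_2$ risk of $f_\bw$ and add Gaussian noise in every step, as proposed by Welling and Teh (2011). The noise level is constant, and the step size grows linearly from zero. This is simulated annealing with an inverse temperature that grows \emph{linearly} in time. For general nonconvex functions the inverse temperature may grow only logarithmically, and the running time is then exponential.

\subsection{Main results}
Our first result is an oracle inequality. Suppose that the input space can be divided by gates into $K$ cells such that $m$ is approximated on each cell by an expert. Then the error of the estimate is bounded by a constant times
\[
\mbox{approximation error}+(\log n)^4\cdot\frac Kn .
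\]
The cells may be slabs in unknown directions, cubes of very different sizes, or preimages of cubes under unknown polynomial maps. Our second result draws the following conclusions for a single estimate, which needs to know only upper bounds on the orders of smoothness and on the size of the model.
\begin{enumerate}
\item It attains the two rates of Kohler, Krzy\.zak and Molinero R\"omer (2026) without knowing $p$ or $d^*$.
\item If $m$ is a $p$--smooth function of $k$ unknown linear or polynomial features, it attains the minimax rate $n^{-2p/(2p+k)}$. In a hierarchical composition model whose $j$-th component has $k_j$ arguments and smoothness $p_j\ge1$, it attains $n^{-2/(2+\sum_jk_j/p_j)}$.
\item It attains the minimax rate on Sobolev classes of spatially inhomogeneous smoothness, which no linear estimate does.
\item It attains the rate $n^{-1/2}$ on the class of Barron (1993).
\end{enumerate}
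All rates are up to logarithmic factors.

The proof rests on two observations. First, some layer of the network always has almost no influence. By (\ref{split}) it can be switched off and carried through all later layers to the top without changing the fit. There it can overwrite the fit on any one cell. Noisy gradient descent finds such corrections in polynomial time, so most of the time the network is nearly as good as the best expert on \emph{every} cell. Second, this bound on the training error, integrated along the annealing schedule, also bounds the information which the weights have absorbed from the data. This prevents overfitting.

The results have three limitations. They concern the architecture (\ref{net}) and noisy gradient descent, not fully connected networks or noiseless gradient descent. The degree of the polynomial running time is very large, so we report no simulations. And for composition models least squares achieves $\max_jk_j/p_j$ where we have $\sum_jk_j/p_j$, so our rate there is nearly optimal only if one component dominates.

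\subsection{Discussion of related results}
The closest statistical results are those of Kohler, Krzy\.zak and Molinero R\"omer (2026), who need more than $n^{8Lr^{L-1}(d+1)+10}$ neurons per layer, and the work on the kernel regime, e.g., Zhou et al.\ (2026). Kohler and Krzy\.zak (2025) obtain nearly optimal rates in hierarchical composition models by gradient descent in over-parametrized networks, to our knowledge without a polynomial bound on their size. Suzuki and Akiyama (2021) show that noisy gradient descent beats linear estimates in a teacher--student model, also without a polynomial bound on the running time.

General guarantees for noisy gradient descent depend on a spectral gap or a log-Sobolev constant, and the available bounds for these are exponentially small at low temperature (cf., Raginsky, Rakhlin and Telgarsky (2017), Chizat (2022)). The annealing scheme of Wang, Mousavi-Hosseini and Chizat (2024) still needs time exponential in the inverse regularization parameter. Wei et al.\ (2019) obtain polynomially many iterations for shallow networks of infinite width whose neurons are repeatedly reinitialized. Tsipory et al.\ (2026) bound the training loss of Langevin dynamics in deep networks. These results do not provide polynomial time estimates with the rates above.

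Several ingredients of our proof are known. Improving a predictor by overriding it on a subset goes back to the decision lists of Rivest (1987). It is the basis of the algorithms of Globus-Harris, Kearns and Roth (2022) and Tosh and Hsu (2022). Oracle inequalities over partitions are familiar from Donoho (1997) and from the aggregation of specialists by Freund et al.\ (1997). These methods search explicitly through a list of cells. What is new here is that gradient descent on the plain empirical risk achieves such a bound.

That a slowly mixing chain is still close to stationary locally, and that this can be enough for inference, is due to Balasubramanian et al.\ (2022) and Liu et al.\ (2024). We use the interpolation argument of Vempala and Wibisono (2019), and the fact that Gaussian noise hides the sampling noise of stochastic gradients (cf., Das, Nagaraj and Raj (2023)). Our paths are canonical paths in the sense of Jerrum and Sinclair (1989). Lemma \ref{le2} is a standard PAC-Bayesian bound (cf., Zhang (2006)), and Harel et al.\ (2025) also control generalization of Langevin dynamics through the free energy. The averaging over experts in the proof of Theorem \ref{th1} is the argument of Maurey, Jones and Barron (cf., Barron (1993)).

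\subsection{Notation}
We write $T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$. For vectors $\|\cdot\|$ is the Euclidean norm, and for functions it is the norm of $L_2(\PROB_X)$. We set $\|f\|_{1,n}=\frac1n\sum_{i=1}^n|f(X_i)|$. The letter $c$ denotes positive constants which may change from line to line. They never depend on $n$, on the data, or on the parameters $c_2,c_3$ introduced below.

\subsection{Outline}
We define the estimate in Section \ref{se2}, state the theorems in Section \ref{se3} and prove them in Section \ref{se4}.

\section{Definition of the estimate}\label{se2}
Let $n\ge4$ and $c_1,c_2,c_3\in\N$. Set
\[
B=n^{c_1},\qquad V=[-B,B]^D,\qquad \W=([0,1]\times V\times V)^n,
\]
and let $\pi$ be the uniform distribution on the box $\W$. Let $\mathrm{Refl}$ be the map which folds each coordinate back into its interval by repeated reflection at the endpoints.

We rescale the responses by $\beta_n=\log n$ and define the empirical $L_2$ risk by
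\[
Z_i=\frac{T_{\beta_n}Y_i}{\beta_n},\qquad F_n(f)=\frac1n\sum_{i=1}^n|f(X_i)-Z_i|^2,\qquad F_n(\bw)=F_n(f_\bw).
\]
The noise level, the number of steps and the step sizes are
\[
\eta=n^{-c_3},\qquad t_n=n^{c_2+c_3},\qquad \lambda_t=\eta\cdot\frac n{50}\cdot\frac t{t_n}.
\]
We draw $\bw^{(0)}$ from $\pi$ and compute for $t=0,\dots,t_n-1$
\begin{equation}\label{sgd}
\bw^{(t+1)}=\mathrm{Refl}\Big(\bw^{(t)}-\lambda_t\cdot\nabla_\bw|f_{\bw^{(t)}}(X_{I_t})-Z_{I_t}|^2+\sqrt{2\eta}\cdot\xi_t\Big).
\end{equation}
Here the indices $I_t$ are uniform on $\{1,\dots,n\}$, the vectors $\xi_t$ are standard normal, and all of them are independent of each other, of $\bw^{(0)}$ and of the data. The estimate is
\[
m_n(x)=\beta_n\cdot f_{\bw^{(t_n)}}(x).
\]
It has $(2D+1)\cdot n$ weights and is computed with polynomially many arithmetic operations and evaluations of $\exp$, $\psi$ and $\psi'$.

\section{Main results}\label{se3}
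For some $C\ge1$ we assume the following.
\begin{itemize}
\item[(A1)] $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ are independent and identically distributed.
\item[(A2)] $X\in[-1,1]^d$ almost surely.
\item[(A3)] $\EXP\exp(Y^2/C)\le C$.
\end{itemize}

\begin{definition}\label{de1}
Disjoint Borel sets $Q_1,\dots,Q_K\subseteq\R^d$ form a \textbf{gated partition} if there are $u_1,\dots,u_K\in V$ such that with probability at least $1-n^{-2}$
\begin{equation}\label{gated}
X\in Q_1\cup\dots\cup Q_K\quad\mbox{and}\quad|G_{u_k}(X)-1_{Q_k}(X)|\le\frac1n\quad(k=1,\dots,K).
\end{equation}
Given probability measures $\mu_1,\dots,\mu_K$ on $V$, we define the \textbf{oracle} $m^\circ$ and its \textbf{variance} $\V$ by
\[
m^\circ(x)=\beta_n\sum_{k=1}^K1_{Q_k}(x)\int H_v(x)\,\mu_k(dv),\qquad
\V=\beta_n^2\sum_{k=1}^K\int_{Q_k}\mathrm{Var}_{v\sim\mu_k}\{H_v(x)\}\,\PROB_X(dx).
\]
\end{definition}
In the main case the $\mu_k$ are point masses. Then the oracle uses one expert per cell and $\V=0$.

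\begin{theorem}\label{th1}
Let $d,L,r,c_1\in\N$. Let $c_2$ be sufficiently large depending on $d,L,r,c_1,\psi$, and let $c_3$ be sufficiently large depending on these and on $c_2$. Assume (A1)--(A3). Then for all $n\ge4$, all gated partitions $Q_1,\dots,Q_K$ and all $\mu_1,\dots,\mu_K$
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\le c\cdot\left(\|m^\circ-m\|^2+(\log n)^4\cdot\frac Kn+(\log n)^2\cdot\sqrt{\frac{K\cdot\V}n}\right),
\]
where $c$ depends only on $d,L,r,c_1,\psi$ and $C$.
\end{theorem}

To derive rates of convergence we need two more definitions.

\begin{definition}
Let $p=q+s$ with $q\in\N_0$ and $s\in(0,1]$. We call $g:\R^k\to\R$ \textbf{$(p,C)$--smooth} if $|g|\le C$ on $[-1,1]^k$ and all partial derivatives of order $q$ exist and are H\"older continuous with exponent $s$ and constant $C$.
\end{definition}

\begin{definition}\label{de3}
A function $m$ satisfies a \textbf{hierarchical composition model} of type $(p_j,k_j)_{j=1,\dots,J}$ if
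\[
m(x)=P_{J+1}(x,z_1,\dots,z_J),\qquad z_j=g_j\big(P_j(x,z_1,\dots,z_{j-1})\big)\quad(j=1,\dots,J),
\]
where $g_j:\R^{k_j}\to\R$ is $(p_j,C)$--smooth and $P_1,\dots,P_{J+1}$ are polynomial maps with coefficients in $[-C,C]$.
\end{definition}
If the $P_j$ select coordinates, these are the models of Schmidt-Hieber (2020) and Kohler and Langer (2021). Linear $P_j$ give models as in Bauer and Kohler (2019).

\begin{theorem}\label{th2}
Let $d,\bar p\in\N$ and $L=2$. Let $r$ and $c_1$ be sufficiently large depending on $d$ and $\bar p$, and choose $c_2,c_3$ as in Theorem \ref{th1}. Assume (A1)--(A3). Then $R_n=\EXP\int|m_n(x)-m(x)|^2\PROB_X(dx)$ satisfies the following bounds, with constants which depend on the distribution of $(X,Y)$ only through the parameters named.

\smallskip\noindent\textbf{a)} Let $m$ be $(p,C)$--smooth with $0<p\le\bar p$, let $d^*\in\{1,\dots,d\}$ and $h=n^{-1/(2p+d^*)}$. If the support of $X$ can be covered by $C\cdot h^{-d^*}$ cubes of side length $h$, then
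\[
R_n\le c\cdot(\log n)^4\cdot n^{-\frac{2p}{2p+d^*}}.
\]

\noindent\textbf{b)} Assume that on every cube of side length $1/C$ the function $m$ agrees $\PROB_X$--almost everywhere with a hierarchical composition model of type $(p_j,k_j)_{j=1,\dots,J}$, which may depend on the cube. Assume that $J$, all $p_j$ and $k_j$, and the degrees of the $P_j$ are at most $\bar p$, and that $J=1$ or all $p_j\ge1$. Then
\[
R_n\le c\cdot(\log n)^4\cdot n^{-\frac2{2+\kappa}},\qquad\mbox{where }\kappa=\sum_{j=1}^J\frac{k_j}{p_j}.
\]

\noindent\textbf{c)} Let $1\le q<\infty$ and $d/q<p\le\bar p$. If $m$ has norm at most $C$ in the Sobolev space $W_q^p([-1,1]^d)$ and $X$ has a density bounded by $C$, then
\[
R_n\le c\cdot(\log n)^4\cdot n^{-\frac{2p}{2p+d}}.
\]

\noindent\textbf{d)} If $m(x)=\int e^{i\omega^Tx}\,\hat m(d\omega)$ with $\int(1+\|\omega\|)\,|\hat m|(d\omega)\le C$, then
\[
R_n\le c\cdot(\log n)^2\cdot n^{-1/2}.
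\]
\end{theorem}

\noindent\textbf{Remark 1.} For large $C$ the covering condition in a) holds for every design with $d^*=d$, and for the $h$--neighborhood of a $d^*$-dimensional Lipschitz manifold. By Stone (1982), the rates in a), in c), and in b) with $J=1$ and $k_1\le d$ are optimal up to the logarithmic factor. For $q<2$, linear estimates miss the rate in c) by a power of $n$ (cf., Donoho and Johnstone (1998), Suzuki (2019)). So c) cannot be explained by a kernel approximation of the training process. The rate in d) is the one which Barron (1994) proved for penalized least squares.

\medskip\noindent\textbf{Remark 2.} Part b) covers neighborhoods of manifolds whose width does not shrink with $n$. Let $X$ take values in a closed tube around a compact $d^*$-dimensional $C^\infty$ submanifold, with fixed radius smaller than its reach. Let $m(x)$ be a $p$--smooth function, $p\ge1$, of the nearest point on the manifold, as in Cloninger and Klock (2021). Locally $m$ is then a $p$--smooth function of $d^*$ infinitely differentiable functions, so we can take $\kappa=d^*/p+d\cdot d^*/\bar p$. For any $\epsilon>0$ and $\bar p$ large this gives the rate $n^{-2p/(2p+d^*)+\epsilon}$.

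\section{Proofs}\label{se4}
We start with some elementary facts. Unrolling (\ref{net}) gives
\begin{equation}\label{unroll}
f_\bw=\sum_{l=1}^n\omega_l\cdot H_{v_l},\qquad\omega_l=\big(1-e^{-a_lG_{u_l}}\big)\prod_{j>l}e^{-a_jG_{u_j}}\ge0,\qquad\sum_{l=1}^n\omega_l\le1.
\end{equation}
Hence $|f_\bw|\le2$ and $0\le F_n(\bw)\le9$. Gates and experts are networks of fixed size with weights bounded by $n^{c_1}$, and all exponents in (\ref{unroll}) are nonpositive. Therefore
\begin{equation}\label{smooth}
\mbox{the first and second derivatives of }\bw\mapsto f_\bw(x)\mbox{ are bounded by }n^c
\end{equation}
on $\W$, uniformly in $x\in[-1,1]^d$. For functions $f,g$ bounded by $2$ we have
\begin{equation}\label{lip}
|F_n(f)-F_n(g)|\le6\cdot\|f-g\|_{1,n}.
\end{equation}
We set $\bar m(x)=\EXP\{Z_1|X_1=x\}$, $\LL_n(f)=F_n(f)-F_n(\bar m)$ and $\LL_n(\bw)=\LL_n(f_\bw)$. Densities on $\W$ are taken with respect to $\pi$. For a positive, continuously differentiable density $\varrho$ and $b\ge0$ we define the free energy and the relative Fisher information by
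\[
\Phi_b(\varrho)=b\int\LL_n\,\varrho\,d\pi+\int\varrho\log\varrho\,d\pi,\qquad
\I_b(\varrho)=\int\|\nabla\log\varrho+b\cdot\nabla F_n\|^2\,\varrho\,d\pi .
\]

\subsection{Neural network approximation}
\begin{lemma}\label{le1}
Let $k\in\N$, $L=2$ and $r\ge(k+1)\binom{d+k}d$, and let $c_1$ and $n$ be sufficiently large depending on $d$ and $k$. Let $P,P_1,\dots,P_k$ be polynomials on $\R^d$ of degree at most $k$ with coefficients bounded by $n^{3k}$. Then there are $u,v\in V$ such that for all $x\in[-1,1]^d$
\begin{equation}\label{ap1}
|N_v(x)-P(x)|\le1/n
\end{equation}
and
\begin{equation}\label{ap2}
\big|G_u(x)-1_{\{\min_iP_i(x)>0\}}\big|\le1/n\qquad\mbox{provided }|\min\nolimits_iP_i(x)|\ge n^{-4}.
\end{equation}
Inequality (\ref{ap1}) can also be achieved for $P(x)=\gamma_0+\gamma_1\sigma(w^Tx+w_0)$ with parameters bounded by $n^{3k}$.
\end{lemma}

\noindent\textbf{Proof.} The polynomials of degree at most $k$ have a basis consisting of $\binom{d+k}d$ $k$-th powers of affine functions. Choose $z_0$ with $\sigma^{(k)}(z_0)\ne0$. Uniformly for bounded $y$ we have
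\[
\frac1{\delta^k\sigma^{(k)}(z_0)}\sum_{i=0}^k(-1)^{k-i}\binom ki\sigma(z_0+i\delta y)=y^k+O(\delta).
\]
Taking $\delta=n^{-3k-5}$, we get one hidden layer and linear combinations $\tilde P,\tilde P_1,\dots,\tilde P_k$ of its neurons which approximate the given polynomials within $n^{-4}/2$. For (\ref{ap1}) we use
\[
N_v=\frac4{\delta'}\Big(\sigma(\delta'\tilde P)-\frac12\Big)=\tilde P+O(\delta'^2|\tilde P|^3),\qquad\delta'=n^{-5k-1}.
\]
The same formula with $\tilde P=P$ gives the last assertion. For (\ref{ap2}) we use
\[
N_u=n\cdot\Big(\sum_{i=1}^k\sigma(n^5\tilde P_i)-k+\frac12\Big).
\]
This is at least $n/4$ if $\min_iP_i\ge n^{-4}$, and at most $-n/4$ if $\min_iP_i\le-n^{-4}$. All weights are bounded by a power of $n$ which depends only on $d$ and $k$. \hfill$\Box$

\subsection{Neural network generalization}
\begin{lemma}\label{le2}
For every density $\varrho$ which depends measurably on the data,
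\[
\EXP\int\|f_\bw-\bar m\|^2\varrho(\bw)\,\pi(d\bw)\le\frac{100}n\cdot\EXP\,\Phi_{n/50}(\varrho).
\]
\end{lemma}

\noindent\textbf{Proof.} Fix $\bw$, and set $\Delta(\bw)=\|f_\bw-\bar m\|^2$ and $\ell=|f_\bw(X_1)-Z_1|^2-|\bar m(X_1)-Z_1|^2$. Then $\ell\ge-4$, $\EXP\ell=\Delta(\bw)$ and $\EXP\ell^2\le25\Delta(\bw)$. Since $e^x\le1+x+x^2$ for $x\le1$, we get $\EXP e^{-\ell/50}\le e^{-\Delta(\bw)/100}$. Hence $\varphi=n\Delta/100-n\LL_n/50$ satisfies $\EXP\int e^\varphi d\pi\le1$. The assertion follows from
\[
\int\varphi\,\varrho\,d\pi\le\int\varrho\log\varrho\,d\pi+\log\int e^\varphi\,d\pi
\]
and Jensen's inequality. \hfill$\Box$

\subsection{Neural network optimization}
In this subsection the data are fixed, and the constants depend only on $d,L,r,c_1,\psi$. Set
\[
T=\eta\cdot t_n=n^{c_2}\qquad\mbox{and}\qquad b(s)=\frac n{50}\cdot\frac sT\quad(0\le s\le T),
\]
so that $\lambda_t=\eta\cdot b(t\eta)$. Our first lemma describes how the free energy changes during training.

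\begin{lemma}\label{le3}
There are smooth positive densities $\varrho_s$ $(0\le s\le T)$ such that $\varrho_T$ is the density of $\bw^{(t_n)}$ and
\[
\Phi_{n/50}(\varrho_T)\le\int_0^T\Big(b'(s)\int\LL_n\,\varrho_s\,d\pi-\frac12\,\I_{b(s)}(\varrho_s)\Big)ds+n^c\cdot T\cdot\eta^{1/6}.
\]
\end{lemma}

\noindent\textbf{Proof.} In the \emph{first step of the proof} we interpolate the iterates. The map $\mathrm{Refl}$ is periodic in each coordinate, so it is defined on a torus which consists of reflected copies of $\W$. We extend all functions from $\W$ to this torus by composing them with $\mathrm{Refl}$. Let $W_0$ be uniform on the torus, let $(\mathcal B_s)$ be a Brownian motion, and set for $t\eta\le s\le(t+1)\eta$
\[
W_s=W_{t\eta}-(s-t\eta)\cdot g_t+\sqrt2\,(\mathcal B_s-\mathcal B_{t\eta}),\qquad
g_t=b(t\eta)\cdot\nabla_\bw|f_{W_{t\eta}}(X_{I_t})-Z_{I_t}|^2 .
\]
The normal distribution is invariant under reflections of coordinates, so $(\mathrm{Refl}(W_{t\eta}))_t$ has the law of the iterates (\ref{sgd}). Let $\varrho_s$ be the density of $W_s$ with respect to the uniform distribution on the torus, which we also denote by $\pi$. It is invariant under the reflections, so its restriction to $\W$ is the density of $\mathrm{Refl}(W_s)$. We have $\varrho_0=1$. For $s>0$ the density $\varrho_s$ is a mixture of periodized normal densities and hence smooth and positive.

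By (\ref{smooth}) there is $R=n^c$ which bounds the dimension of $\W$, $\|g_t\|$, and the norm and Lipschitz constant of $n\cdot\nabla F_n$ on each copy of $\W$.

In the \emph{second step of the proof} we differentiate the free energy. For $t\eta<s<(t+1)\eta$ set $\bar g_s(x)=\EXP\{g_t|W_s=x\}$. Differentiating the normal densities in the mixture gives $\partial_s\varrho_s=\mathrm{div}(\nabla\varrho_s+\varrho_s\bar g_s)$. Set
\[
U_s=\nabla\log\varrho_s+b(s)\nabla F_n\qquad\mbox{and}\qquad e_s=\bar g_s-b(s)\nabla F_n .
\]
Since $F_n$ is Lipschitz continuous on the torus, we can integrate by parts and get
\begin{align*}
\frac d{ds}\Phi_{b(s)}(\varrho_s)&=b'(s)\int\LL_n\varrho_s\,d\pi-\int U_s^T(U_s+e_s)\,\varrho_s\,d\pi\\
&\le b'(s)\int\LL_n\varrho_s\,d\pi-\frac12\I_{b(s)}(\varrho_s)+\frac12\EXP\|e_s(W_s)\|^2 .
\end{align*}
As $s\downarrow t\eta$, the drift of order $s-t\eta$ is negligible against the Gaussian scale $\sqrt{s-t\eta}$, so $\varrho_s\to\varrho_{t\eta}$ uniformly. Hence $s\mapsto\Phi_{b(s)}(\varrho_s)$ is continuous, and it vanishes at $s=0$.

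In the \emph{third step of the proof} we show $\EXP\|e_s(W_s)\|^2\le n^c\eta^{1/6}$, which implies the assertion. By Jensen's inequality this expectation is at most
\begin{equation}\label{three}
3\,\EXP\big\|\EXP\{g_t|W_{t\eta},W_s\}-\EXP\{g_t|W_{t\eta}\}\big\|^2+3\,\EXP\big\|n\nabla F_n(W_{t\eta})-n\nabla F_n(W_s)\big\|^2+3\eta^2R^2 .
\end{equation}
Given $W_{t\eta}$ and $I_t$, the increment of $W$ is normal with mean $-(s-t\eta)g_t$ and covariance $2(s-t\eta)\cdot\mathrm{Id}$. Its Kullback--Leibler divergence from the centered normal law is at most $\eta R^2/4$. So this number bounds the mutual information of $I_t$ and $W_s$ given $W_{t\eta}$. By Pinsker's inequality the first expectation in (\ref{three}) is at most $2R^2\cdot\eta R^2/4$.

For the second expectation set $\delta=\eta^{1/3}$. By Markov's inequality the increment $W_s-W_{t\eta}$ is longer than $\delta$ with probability at most $3R^2\delta$. Next let $\delta'\in[\delta,2\delta]$ be a multiple of $\eta$, and let $W$ run without drift at negative times. Each coordinate of $W_{t\eta}$ is the sum of its value at time $t\eta-\delta'$, an independent normal variable with variance $2\delta'$, and a term bounded by $2\delta R$. So it is within distance $\delta$ of one of the two reflection points with probability at most $c\cdot\delta R/\sqrt\delta$. Outside of these events, which have total probability at most $cR^2\sqrt\delta$, the points $W_{t\eta}$ and $W_s$ lie in the same copy of $\W$ at distance at most $\delta$. Hence the second expectation is at most $R^2\delta^2+cR^4\sqrt\delta$. \hfill$\Box$

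\medskip
Call $u\in V$ \emph{sharp} if $G_u(X_i)\in[0,1/n]\cup[1-1/n,1]$ for all $i$. The gate whose only nonzero weight is the output bias $B$ is sharp. The largest gain from correcting $f_\bw$ on one cell is
\[
\Gamma(\bw)=\max\Big\{F_n(f_\bw)-F_n\big(f_\bw+\theta\cdot1_{\{G_u>1/2\}}\cdot(H_v-f_\bw)\big)\;:\;u\mbox{ sharp},\ v\in V,\ 0\le\theta\le\tfrac12\Big\}.
\]
The function $\Gamma$ is continuous with values in $[0,9]$. The next lemma is the core of the paper. It shows that a distribution with small Fisher information leaves almost nothing to gain on any cell.

\begin{lemma}\label{le4}
For every positive, continuously differentiable density $\varrho$ on $\W$ and every $0<b\le n$
\[
\int\Gamma\,\varrho\,d\pi\le\min\Big\{9,\frac{c\cdot\log n}b\Big\}+n^c\cdot\sqrt{\I_b(\varrho)} .
\]
\end{lemma}

\noindent\textbf{Proof.} Write $z_j=(u_j,v_j)\in V^2$. By (\ref{smooth}) we can fix $\epsilon=n^{-c}$, with $c\in\N$, such that changing each parameter of two layers by at most $2B\epsilon$ changes $f_\bw$ by at most $1/n$ on $[-1,1]^d$. Divide $[0,1]\times V^2$ into cubes $I\times S$ of side length $\epsilon$, where $I\subseteq[0,1]$ and $S\subseteq V^2$. A \emph{label} is a pair $(l,I\times S)$ with $l\in\{1,\dots,n\}$. There are at most $n^c$ labels.

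In the \emph{first step of the proof} we define for each label and each $\bw\in\W$ a random path $\gamma$ in $\W$ which starts at $\bw$. It consists of at most $2n+1$ straight segments, each parametrized linearly by $\tau\in[0,1]$. Below, $\alpha,\alpha'$ are uniform on $[0,\epsilon]$ and $\zeta,\zeta'$ are uniform on $V^2$. Each of them is drawn independently of everything before. We write $z^\zeta=(1-\epsilon)z+\epsilon\zeta$.
\begin{itemize}
\item[(P1)] Move $a_l$ to $\alpha$. From now on we call this layer \emph{idle}.
\item[(P2)] Do the following for $j=l+1,\dots,n$. The idle layer is at position $j-1$ and has amplitude $\alpha$. First move its inner weights to $z_j^\zeta$. Then move the layers at positions $j-1$ and $j$
\begin{equation}\label{swap}
\mbox{from}\quad\big((\alpha,z_j^\zeta),(a_j,z_j)\big)\quad\mbox{to}\quad\big((a_j,z_j),(\alpha',z_j^{\zeta'})\big).
\end{equation}
Now the idle layer is at position $j$, and $\alpha'$ takes the role of $\alpha$.
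\item[(P3)] The idle layer is at position $n$. Move its inner weights to an independent uniform point of $S$, and then move its amplitude to an independent uniform point of $I$.
\end{itemize}

In the \emph{second step of the proof} we show the following. If the label is fixed and $\bw$ is drawn from $\pi$, then for each segment and each $\tau$
\begin{equation}\label{cong}
\mbox{the point of the path has a density bounded by }n^c\mbox{ with respect to }\pi .
\end{equation}
Consider first a segment on which only the idle layer moves. The other $n-1$ layers are the original layers $j\ne l$, so they are independent and uniform. Given these, the amplitude and the inner weights of the idle layer are independent. One of the two is uniform on a cube of side length at least $\epsilon$. The other has the form $(1-\tau)A_0+\tau A_1$, where $A_0$ and $A_1$ are independent and uniform on such cubes. Since $\max\{\tau,1-\tau\}\ge1/2$, the conditional Lebesgue density of the idle layer is at most $(2/\epsilon)^{2D+1}$. This proves (\ref{cong}) for these segments.

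On the segment (\ref{swap}) the two moving layers are
\[
\Big((1-\tau)\alpha+\tau a_j,\ (1-(1-\tau)\epsilon)z_j+(1-\tau)\epsilon\zeta\Big)\quad\mbox{and}\quad
\Big((1-\tau)a_j+\tau\alpha',\ (1-\tau\epsilon)z_j+\tau\epsilon\zeta'\Big).
\]
For $\tau\le1/2$ we condition on $(\alpha',\zeta')$ and on the remaining layers. The pair is then an affine function of $(\alpha,\zeta,a_j,z_j)$ with determinant
\[
(1-\tau)^2\cdot\big((1-\tau)\,\epsilon\,(1-\tau\epsilon)\big)^{2D}\ge\tfrac14\cdot(\epsilon/4)^{2D},
\]
and the density of $(\alpha,\zeta,a_j,z_j)$ is at most $1/\epsilon$ times the uniform density on $([0,1]\times V^2)^2$. For $\tau\ge1/2$ we condition on $(\alpha,\zeta)$ instead and argue symmetrically. This proves (\ref{cong}). Note that the losses of different segments do not accumulate, because each exchange restores the active layer exactly.

In the \emph{third step of the proof} we show that for each $\bw$ there is a label such that every realization of the path satisfies
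\begin{equation}\label{risk}
F_n(\gamma)\le F_n(\bw)+\frac cn\quad\mbox{along the path},\qquad F_n(\gamma_{end})\le F_n(\bw)-\Gamma(\bw)+\frac cn .
\end{equation}
By (\ref{unroll}) there is $l$ with $\|\omega_l\|_{1,n}\le1/n$. Let $(u,v,\theta)$ attain the maximum in $\Gamma(\bw)$, set $a^\circ=-\log(1-\theta)\in[0,1]$, and let $I\times S$ contain $(a^\circ,u,v)$.

Let $f^-$ be the network $f_\bw$ without layer $l$. If $a_l$ is replaced by $a$, the resulting network differs from $f^-$ by
\[
\big(1-e^{-aG_{u_l}}\big)\cdot\prod_{j>l}e^{-a_jG_{u_j}}\cdot\big(H_{v_l}-f^{(l-1)}\big).
\]
For $a\le\max\{a_l,\epsilon\}$ this is at most $4(\omega_l+\epsilon)$ in absolute value. So $\|f_\bw-f^-\|_{1,n}\le4/n$, and $\|f_\gamma-f^-\|_{1,n}\le c/n$ during (P1).

While the inner weights of the idle layer move, its amplitude is at most $\epsilon$, so $|f_\gamma-f^-|\le1/n$. On the segment (\ref{swap}) the parameters of the two moving layers are within $2B\epsilon$ of $((\tau a_j,z_j),((1-\tau)a_j,z_j))$. By (\ref{split}) this pair acts like the single layer $(a_j,z_j)$, so again $|f_\gamma-f^-|\le1/n$. By (\ref{lip}), the first part of (\ref{risk}) holds on all segments except possibly the last.

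On the last segment the top layer has amplitude at most $a^\circ+\epsilon$, and its inner weights are within $\epsilon$ of $(u,v)$ in each coordinate. Since $u$ is sharp, $f_\gamma$ is within $c/n$ in the norm $\|\cdot\|_{1,n}$ of
\[
f_{\theta'}=f_\bw+\theta'\cdot1_{\{G_u>1/2\}}\cdot(H_v-f_\bw)
\]
for some $\theta'\in[0,\theta]$, and at the endpoint we can take $\theta'=\theta$. The function $\theta'\mapsto F_n(f_{\theta'})$ is convex. It equals $F_n(\bw)$ at $0$ and $F_n(\bw)-\Gamma(\bw)$ at $\theta$, so it is at most $F_n(\bw)$ in between. Together with (\ref{lip}) this proves (\ref{risk}).

In the \emph{fourth step of the proof} we show the assertion. The gradient of $\varrho\,e^{bF_n}$ has norm $e^{bF_n}\Lambda$, where $\Lambda=\varrho\cdot\|\nabla\log\varrho+b\nabla F_n\|$. We integrate it along the path of the third step and divide by $e^{bF_n(\bw)}$. Each segment has length at most $n^c$, and $b\le n$. So (\ref{risk}) gives
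\[
\varrho(\bw)\le c\cdot e^{-b\Gamma(\bw)}\varrho(\gamma_{end})+n^c\sum_{\mathrm{segments}}\int_0^1\Lambda(\gamma(\tau))\,d\tau .
\]
Let $c_0>0$. On the set where $\Gamma\ge c_0(\log n)/b$ the exponential factor is at most $n^{-c_0}$. We replace it by this bound, sum the right-hand side over all labels, average over the randomness of the paths, and integrate with respect to $\pi(d\bw)$. By (\ref{cong}) and the Cauchy--Schwarz inequality
\[
\int_{\{\Gamma\ge c_0(\log n)/b\}}\varrho\,d\pi\le n^c\Big(n^{-c_0}+\int\Lambda\,d\pi\Big)\le n^{c-c_0}+n^c\sqrt{\I_b(\varrho)},
\]
where $c$ does not depend on $c_0$. Choosing $c_0=c+1$ and using $\Gamma\le9$ and $1/n\le1/b$ completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}
We may assume $K\le n$, since $|m_n|\le2\log n$ and $\|m\|^2\le\EXP Y^2\le c$. Set $f^\circ=m^\circ/\beta_n$ and
\[
\V_n=\frac1n\sum_{k=1}^K\sum_{i:X_i\in Q_k}\mathrm{Var}_{v\sim\mu_k}\{H_v(X_i)\},
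\]
so that $\EXP\V_n=\V/\beta_n^2$. Fix $\theta\in[1/n,1/2]$. Let $E_n$ be the event that (\ref{gated}) holds at all of $X_1,\dots,X_n$. Then $\PROB(E_n^c)\le1/n$.

In the \emph{first step of the proof} we show that on $E_n$ we have for all $\bw\in\W$
\begin{equation}\label{cells}
\LL_n(\bw)\le\LL_n(f^\circ)+\theta\cdot\V_n+\frac K\theta\cdot\Gamma(\bw).
\end{equation}
On $E_n$ each $u_k$ is sharp, and $Q_k$ contains the same sample points as $\{G_{u_k}>1/2\}$. For $X_i\in Q_k$ the bias--variance decomposition and convexity give, with all functions evaluated at $X_i$,
\[
\int|f_\bw+\theta(H_v-f_\bw)-Z_i|^2\mu_k(dv)\le(1-\theta)|f_\bw-Z_i|^2+\theta|f^\circ-Z_i|^2+\theta^2\,\mathrm{Var}_{v\sim\mu_k}\{H_v\}.
\]
A maximum over $v$ is at least an average over $v$, so
\[
\Gamma(\bw)\ge\frac1n\sum_{i:X_i\in Q_k}\Big(\theta|f_\bw-Z_i|^2-\theta|f^\circ-Z_i|^2-\theta^2\,\mathrm{Var}_{v\sim\mu_k}\{H_v\}\Big).
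\]
Summing over $k$ and dividing by $\theta$ gives (\ref{cells}).

In the \emph{second step of the proof} we bound the final free energy. We have $b'(s)=n/(50T)$ and $K/\theta\le n^2$. On $E_n$, (\ref{cells}) and Lemma \ref{le4} show that the integrand in Lemma \ref{le3} is at most
\[
b'(s)\Big(\LL_n(f^\circ)+\theta\V_n+\frac K\theta\min\Big\{9,\frac{c\log n}{b(s)}\Big\}\Big)+\frac{n^c}T\sqrt{\I_{b(s)}(\varrho_s)}-\frac12\I_{b(s)}(\varrho_s).
\]
The last two terms together are at most $n^{2c}/(2T^2)$. Furthermore,
\[
\int_0^{n/50}\min\Big\{9,\frac{c\log n}b\Big\}\,db\le c\cdot(\log n)^2 .
\]
Choose $c_2$ so large that $n^{2c}/T\le1$, and then $c_3$ so large that the last term in Lemma \ref{le3} is at most $1$. Then on $E_n$
\[
\Phi_{n/50}(\varrho_T)\le\frac n{50}\big(\LL_n(f^\circ)+\theta\V_n\big)+c\cdot\frac K\theta\cdot(\log n)^2 .
\]
On $E_n^c$, Lemma \ref{le3} and $\LL_n\le9$ give $\Phi_{n/50}(\varrho_T)\le9n/50+1$. Since $\LL_n(f^\circ)\ge-4$, $\EXP\LL_n(f^\circ)=\|f^\circ-\bar m\|^2$ and $\PROB(E_n^c)\le1/n$, we conclude
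\[
\EXP\,\Phi_{n/50}(\varrho_T)\le\frac n{50}\Big(\|f^\circ-\bar m\|^2+\frac{\theta\V}{\beta_n^2}\Big)+c\cdot\frac K\theta\cdot(\log n)^2 .
\]

In the \emph{third step of the proof} we show the assertion. Lemma \ref{le2}, multiplied by $\beta_n^2$, yields
\[
\EXP\|m_n-\beta_n\bar m\|^2\le2\,\|m^\circ-\beta_n\bar m\|^2+2\theta\V+c\cdot\frac{K(\log n)^4}{\theta\cdot n}.
\]
By (A3) we have $\|\beta_n\bar m-m\|^2\le\EXP\{Y^21_{\{|Y|>\log n\}}\}\le c/n$, so we may replace $\beta_n\bar m$ by $m$ on both sides at the cost of a constant factor. Finally we choose
\[
\theta=\min\Big\{\frac12,\ (\log n)^2\sqrt{\frac K{n\cdot\V}}\Big\},
\]
with $\theta=1/2$ if $\V=0$. This is at least $1/n$ because $\V\le4\beta_n^2$ and $n\ge4$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}
We may assume that $n$ is large. We apply Lemma \ref{le1} with a number $k$ which depends only on $d$ and $\bar p$ and bounds all degrees and numbers of inequalities below. Shorter lists of inequalities are padded with the constant polynomial $1$. If a polynomial $P$ is bounded by a constant on a cell, then $|P|\le\beta_n$ there. Applying (\ref{ap1}) to $P/\beta_n$ then gives an expert with $|\beta_nH_v-P|\le c\beta_n/n$ on the cell. So in a)--c) it suffices to approximate $m$ by a bounded piecewise polynomial on a gated partition and to use Theorem \ref{th1} with $\V=0$. We also use that on any bounded set a $(p,C)$--smooth function and its derivatives of order less than $p$ are bounded by a constant.

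\medskip\noindent\textbf{a)} Take a grid of cubes with side length $h\ge1/n$ and shift it uniformly at random. The probability that $X$ is within $n^{-4}$ of a grid hyperplane is at most $2dn^{-4}/h\le n^{-2}$. By Fubini's theorem this holds for some fixed shift. Each cube is described by $2d$ affine inequalities, so by (\ref{ap2}) the $K\le c\cdot h^{-d^*}$ cubes which meet the support of $X$ form a gated partition. On each of them a Taylor polynomial approximates $m$ within $c\cdot h^p$. Theorem \ref{th1} gives the bound $c\cdot(h^{2p}+(\log n)^4h^{-d^*}/n)$.

\medskip\noindent\textbf{b)} Set $\delta=n^{-1/(2+\kappa)}$. Take a grid in $\R^d$ with side length $1/C$ (level $0$), and for $j=1,\dots,J$ a grid in $\R^{k_j}$ with side length $\delta^{1/p_j}\ge1/n$ (level $j$). Shift these grids independently and uniformly.

For $x\in[-1,1]^d$ let $A_0(x)$ be the cube of level $0$ which contains $x$, and use the model belonging to this cube. Define recursively $\tilde y_j=P_j(x,\tilde z_1,\dots,\tilde z_{j-1})$, let $A_j(x)$ be the cube of level $j$ which contains $\tilde y_j$, and let $\tilde z_j$ be the value at $\tilde y_j$ of the Taylor polynomial of $g_j$ around the center of $A_j(x)$. Then $|\tilde z_j-g_j(\tilde y_j)|\le c\delta$. The argument $\tilde y_1$ is exact, and for $J>1$ all $g_j$ are Lipschitz continuous on bounded sets. So induction gives $|\tilde z_j-z_j|\le c\delta$ for all $j$. Hence $\tilde m(x)=P_{J+1}(x,\tilde z_1,\dots,\tilde z_J)$ is bounded and satisfies $|\tilde m-m|\le c\delta$ almost everywhere with respect to $\PROB_X$.

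The cells are the sets on which the tuple $(A_0(x),\dots,A_J(x))$ is constant. All $\tilde y_j$ are bounded, so there are
\[
K\le c\cdot\prod_{j=1}^J\delta^{-k_j/p_j}=c\cdot\delta^{-\kappa}
\]
nonempty cells. Once $A_0,\dots,A_{j-1}$ are fixed, $\tilde y_j$ is a polynomial in $x$ with bounded degree and bounded coefficients. So $\tilde m$ is such a polynomial on each cell, and each cell is described by the $2d+2\sum_jk_j$ polynomial inequalities which express $x\in A_0$ and $\tilde y_j\in A_j$.

It remains to check that the partition is gated. The point $\tilde y_j$ does not depend on the shift at level $j$. Hence, as in a), there are fixed shifts for which, with probability at least $1-n^{-2}$, the points $X,\tilde y_1,\dots,\tilde y_J$ all have distance at least $n^{-4}$ from the hyperplanes of their grids. In this case $X$ satisfies all inequalities of its own cell with margin $n^{-4}$. For any other cell, consider the first level at which the two tuples differ. The polynomial map at this level is the same for both cells, so $X$ violates one inequality of the other cell by at least $n^{-4}$. Thus (\ref{ap2}) implies (\ref{gated}), and Theorem \ref{th1} gives the bound $c\cdot(\delta^2+(\log n)^4\delta^{-\kappa}/n)$.

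\medskip\noindent\textbf{c)} We use the following theorem of Birman and Solomjak (1967). If $p>d/q$, then for each $K\in\N$ there are a partition of $[-1,1]^d$ into at most $K$ cubes and a function which is a polynomial of degree less than $p$ on each cube and approximates $m$ uniformly within $c\cdot K^{-p/d}\cdot\|m\|_{W_q^p}$.

Take $K=\lceil n^{d/(2p+d)}\rceil\le n$. Since $X$ has a bounded density, it lies within $n^{-4}$ of the boundary of one of the cubes with probability at most $cKn^{-4}\le n^{-2}$. So the cubes form a gated partition. By Sobolev's embedding theorem $m$ is bounded, and hence so are the polynomials on their cubes. On cubes of side length at least $n^{-2}$ their coefficients are therefore at most $c\cdot n^{2\bar p}$, and Lemma \ref{le1} applies. The remaining cubes have total probability at most $c/n$, and there we use the expert $0$. Theorem \ref{th1} gives the bound $c\cdot(K^{-2p/d}+(\log n)^4K/n)$.

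\medskip\noindent\textbf{d)} By Theorem 3 in Barron (1993), $m$ is within $c\cdot n^{-1/2}$ in $L_2(\PROB_X)$ of a finite convex combination of functions $m(0)+\gamma_1\sigma(w^Tx+w_0)$ with $|\gamma_1|\le c$ and $\|w\|,|w_0|\le c\cdot n$. By Lemma \ref{le1} each of these functions is within $c\beta_n/n$ of some $\beta_nH_v$ on $[-1,1]^d$. Let $\mu_1$ be the corresponding distribution of $v$. Take $K=1$, $Q_1=[-1,1]^d$, and the gate whose only nonzero weight is the output bias $B$. Then $\|m^\circ-m\|^2\le c/n$ and $\V\le c$, and Theorem \ref{th1} implies the assertion. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{} Balasubramanian, K., Chewi, S., Erdogdu, M. A., Salim, A., and Zhang, S. (2022). Towards a theory of non-log-concave sampling: first-order stationarity guarantees for Langevin Monte Carlo. \emph{COLT}.
\bibitem{} Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39, 930--945.
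\bibitem{} Barron, A. R. (1994). Approximation and estimation bounds for artificial neural networks. \emph{Machine Learning} 14, 115--133.
\bibitem{} Bauer, B., and Kohler, M. (2019). On deep learning as a remedy for the curse of dimensionality in nonparametric regression. \emph{Ann. Statist.} 47, 2261--2285.
\bibitem{} Birman, M. S., and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sbornik} 2, 295--317.
\bibitem{} Chizat, L. (2022). Mean-field Langevin dynamics: exponential convergence and annealing. \emph{Trans. Mach. Learn. Res.}
\bibitem{} Cloninger, A., and Klock, T. (2021). A deep network construction that adapts to intrinsic dimensionality beyond the domain. \emph{Neural Networks} 141, 404--419.
\bibitem{} Das, A., Nagaraj, D., and Raj, A. (2023). Utilising the CLT structure in stochastic gradient based sampling: improved analysis and faster algorithms. \emph{COLT}.
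\bibitem{} Donoho, D. L. (1997). CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25, 1870--1911.
\bibitem{} Donoho, D. L., and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. \emph{Ann. Statist.} 26, 879--921.
\bibitem{} Freund, Y., Schapire, R. E., Singer, Y., and Warmuth, M. K. (1997). Using and combining predictors that specialize. \emph{STOC}.
\bibitem{} Globus-Harris, I., Kearns, M., and Roth, A. (2022). An algorithmic framework for bias bounties. \emph{FAccT}.
\bibitem{} Gu, A., and Dao, T. (2023). Mamba: linear-time sequence modeling with selective state spaces. arXiv:2312.00752.
\bibitem{} Harel, I., Wolanowsky, Y., Vardi, G., Srebro, N., and Soudry, D. (2025). Temperature is all you need for generalization in Langevin dynamics and other Markov processes. Preprint.
\bibitem{} Jerrum, M., and Sinclair, A. (1989). Approximating the permanent. \emph{SIAM J. Comput.} 18, 1149--1178.
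\bibitem{} Kohler, M., and Krzy\.zak, A. (2025). Estimation of hierarchical composition models by deep neural network regression estimates learned by gradient descent. Preprint, TU Darmstadt.
\bibitem{} Kohler, M., Krzy\.zak, A., and Molinero R\"omer, V. (2026). Learning of deep neural network regression estimates using gradient descent with pruning. arXiv:2608.25743.
\bibitem{} Kohler, M., and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann. Statist.} 49, 2231--2249.
\bibitem{} Liu, K., Mohanty, S., Raghavendra, P., Rajaraman, A., and Wu, D. X. (2024). Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849.
\bibitem{} Raginsky, M., Rakhlin, A., and Telgarsky, M. (2017). Non-convex learning via stochastic gradient Langevin dynamics: a nonasymptotic analysis. \emph{COLT}.
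\bibitem{} Rivest, R. L. (1987). Learning decision lists. \emph{Machine Learning} 2, 229--246.
\bibitem{} Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48, 1875--1897.
\bibitem{} Srivastava, R. K., Greff, K., and Schmidhuber, J. (2015). Training very deep networks. \emph{NeurIPS}.
\bibitem{} Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.
\bibitem{} Suzuki, T. (2019). Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality. \emph{ICLR}.
\bibitem{} Suzuki, T., and Akiyama, S. (2021). Benefit of deep learning with non-convex noisy gradient descent: provable excess risk bound and superiority to kernel methods. \emph{ICLR}.
\bibitem{} Tosh, C., and Hsu, D. (2022). Simple and near-optimal algorithms for hidden stratification and multi-group learning. \emph{ICML}.
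\bibitem{} Tsipory, M., Gaash, O., Harel, I., Srebro, N., and Soudry, D. (2026). Global convergence in deep networks via the second law of thermodynamics. arXiv:2610.24775.
\bibitem{} Vempala, S., and Wibisono, A. (2019). Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{NeurIPS}.
\bibitem{} Wang, G., Mousavi-Hosseini, A., and Chizat, L. (2024). Mean-field Langevin dynamics for signed measures via a bilevel approach. arXiv:2406.17054.
\bibitem{} Wei, C., Lee, J. D., Liu, Q., and Ma, T. (2019). Regularization matters: generalization and optimization of neural nets v.s.\ their induced kernel. arXiv:1810.05369.
\bibitem{} Welling, M., and Teh, Y. W. (2011). Bayesian learning via stochastic gradient Langevin dynamics. \emph{ICML}.
\bibitem{} Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical estimation. \emph{IEEE Trans. Inform. Theory} 52, 1307--1321.
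\bibitem{} Zhou, J., Wang, P., Wagner, D., Lei, Y., Kloft, M., and Ying, Y. (2026). Minimax-optimal generalization bounds for smooth deep neural networks trained by (stochastic) gradient descent. arXiv:2606.06772.
\end{thebibliography}

\end{document}
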